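\documentclass[final]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{assu}{Assumption}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\def\RR{\mathbb R}
\def\BE{\mathbb E}
\def\BP{\mathbb P}
\def\SS{\mathbb S}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{Perturbed Gradient Descent in Wasserstein Space:\\ Saddle Avoidance and Escape Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study gradient descent for smooth nonconvex energies on probability measures, perturbed by a small random vector field which acts on all the particles. Kim and Suzuki conjectured that a Gaussian field with fixed covariance helps such dynamics to escape from saddle points. Previous guarantees require the Wasserstein Hessian in the algorithm. We prove that a fixed covariance suffices: approximate second-order critical points are reached in polynomially many steps, from every initial measure and with constants independent of the number of particles. The estimate also covers plain stochastic gradient descent. For noise of amplitude $\sigma$, escaping takes a time of order at most $1/\sigma$, and we show that this exponent is optimal, in contrast with the logarithmic time known for finite-dimensional objectives with Lipschitz Hessian. As an application, self-attention on the sphere $\SS^{d-1}$, $d\geq3$, with arbitrarily small and square-summable random biases, collapses every initial distribution to one cluster at every temperature.
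\end{abstract}

\section{Introduction}

Many large particle systems are gradient flows of an energy defined on probability measures \cite{AGS}. Prominent instances are the training of wide neural networks \cite{CB,MMN}, synchronization on spheres \cite{MTG}, and the evolution of tokens through the layers of a transformer \cite{GLPR,Rig}. These energies are usually nonconvex, but in several cases all their suboptimal critical points are saddles with a direction of negative curvature \cite{KS,CLPR}. Global convergence then depends on whether the dynamics avoids saddles.

In finite dimension this question is well understood. Gradient descent avoids strict saddles from almost every initial point \cite{Lee}, although it may need exponential time to do so \cite{Du}. Stochastic approximation avoids them almost surely \cite{Pem,BD}, and isotropic perturbations lead to approximate second-order critical points in polynomial time \cite{Ge,Jin}. These results do not pass to the limit of many particles. Moving one particle out of $N_p$ by a unit distance is a displacement of size $N_p^{-1/2}$ in the mean-square norm, yet it can change the Hessian by an amount of order one. The Lipschitz constant of the Hessian therefore grows like $\sqrt{N_p}$, and the complexity bound of Ref.~\cite{Jin} grows linearly in $N_p$. In the limit, the energy lifted to $L^2$ is in general not twice Fr\'echet differentiable \cite{BLPR}. The lack of a counterpart of the center-stable manifold theorem is pointed out in Ref.~\cite{CLPR} as an obstacle to proving that mean-field attention forms a single cluster. There, clustering from general densities is proved only for an inverse temperature below a threshold depending on the initial datum.

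Kim and Suzuki \cite{KS} proposed to push the measure along a Gaussian random field with a fixed covariance, and conjectured that this improves convergence. Yamamoto, Kim and Suzuki \cite{YKS} obtained a polynomial guarantee after replacing the fixed covariance by one built from the square of the Wasserstein Hessian. Their analysis assumes that the local part of the Hessian, denoted by $A$ below, is bounded in the supremum norm by a multiple of the $L^2$ norm of the gradient. This fails whenever a critical measure has an atom at a nondegenerate critical point of the first variation, for instance at the clustered states of attention. The recent method of Lascu and Suzuki \cite{LS} uses the Hessian as well. To our knowledge, the question has remained open for a fixed covariance.

The purpose of this work is to answer it. Let $M$ be $\RR^d$ or a compact smooth submanifold of $\RR^d$ without boundary, and let $F$ be an energy on the space $\mc P_2(M)$ of probability measures with finite second moment. In the smooth case its gradient and the two parts of its Hessian are
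\[
G(\mu,x)=\nabla_x\frac{\delta F}{\delta\mu}(\mu,x),\quad
A(\mu,x)=\nabla_x^2\frac{\delta F}{\delta\mu}(\mu,x),\quad
B(\mu,x,y)=\nabla_x\nabla_y\frac{\delta^2F}{\delta\mu^2}(\mu,x,y).
\]
The second variation along a vector field $v$ is
\begin{equation}\label{Q}
Q_\mu(v)=\int v(x)\cdot A(\mu,x)v(x)\,d\mu(x)+\iint v(x)\cdot B(\mu,x,y)v(y)\,d\mu(x)d\mu(y).
\end{equation}
We label the particles by a probability space $(\Omega,\mathfrak m)$, fix $X_0:\Omega\to M$ with distribution $\mu_0\in\mc P_2(M)$, and consider the scheme
\begin{equation}\label{scheme}
\begin{aligned}
X_{n+1}&=R(X_n,\Delta_n),\qquad \mu_n=(X_n)_\#\mathfrak m,\\
\Delta_n&=-\eta\,a(\mu_n,X_n)\,G(\mu_n,X_n)+\sigma_n\sqrt\eta\;b(\mu_n,X_n;\zeta_n).
\end{aligned}
\end{equation}
Here $\eta>0$ is the step size, $a>0$ is a scalar mobility, and $\sigma_n\in[0,1]$ is the noise amplitude. The variables $\zeta_n$ are independent copies of a random variable $\zeta$, and $b(\mu,\cdot\,;\zeta)$ is a centered random field. The retraction $R$ equals $R(x,w)=x+w$ when $M=\RR^d$. A finite set $\Omega$ gives a particle system. The symbols $\BE$ and $\BP$ always refer to the noise.

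\begin{example}\label{ex}
The scheme \eqref{scheme} includes
\begin{itemize}
\item the perturbation of Ref.~\cite{KS}, applied at each step, where $a=1$ and $b$ is a Gaussian field independent of $\mu$;
\item stochastic gradient descent, where $a=1$, $\sigma_n=\sqrt\eta$, and $b=G-G_\zeta$ for an unbiased estimate $G_\zeta$ of $G$;
\item self-attention with layer normalization and random biases, see Section~\ref{sec:att}.
\end{itemize}
\end{example}

We measure negative curvature along the directions generated by the noise:
\begin{equation}\label{kappa}
\kappa(\mu)=\sup\big\{-Q_\mu(v):\ v=\BE[c(\zeta)\,b(\mu,\cdot\,;\zeta)],\ \BE[c(\zeta)^2]\leq1\big\}\geq0.
\end{equation}
The fields $v$ in \eqref{kappa} form the unit ball of the reproducing kernel Hilbert space of $b$. If this space is dense among the square-integrable tangent fields, as for the usual isotropic covariances, then $\kappa(\mu)=0$ is exactly the second-order condition $Q_\mu\geq0$.

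Our main estimate states that, for a constant amplitude $\sigma$, the expected fraction of the time interval $[0,T]$ during which $\kappa>\delta$ is at most
\begin{equation}\label{intro}
C\delta^{-4}\Big(\frac{F(\mu_0)-\inf F}{\sigma T}+\sigma\Big).
\end{equation}
The constant $C$ depends only on smoothness bounds. Consequently, a point with gradient at most $\varepsilon$ and $\kappa\leq\delta$ is found in $O(\varepsilon^{-2}+\delta^{-8})$ steps. The power of $\delta$ is larger than the power $\delta^{-4}$ of Ref.~\cite{YKS}, and we do not claim that it is optimal. On the other hand, we use no Hessian, no smallness of $A$, and no absolute continuity of the measures. We also prove that the power of $\sigma$ in the first term of \eqref{intro} cannot be improved, and that square-summable amplitudes suffice for almost sure avoidance.

We briefly explain the mechanism. The noise injects energy at a rate of order $\sigma^2$, and we show that negative curvature forces dissipation at a rate of order $\sigma$. If little energy is dissipated, the particles move little in mean square. This is the localization principle of Ref.~\cite{Jin}. The unstable component of the noise must then be cancelled by the Taylor remainder of the gradient, which is unlikely when the remainder is small. This is the argument of Brandi\`ere and Duflo \cite{BD}. The difficulty is that the remainder is quadratically small only in $L^1$, so the unstable component has to be extracted with \emph{bounded} test functions. The Hessian has in general continuous spectrum, and its spectral projections need not preserve boundedness. We show that Lipschitz functions of the Hessian do preserve it, and this gives the required test functions.

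Section~\ref{sec:avoid} contains the upper bounds and the almost sure result. The lower bound is proved in Section~\ref{sec:lower}, and self-attention is treated in Section~\ref{sec:att}.

\section{Saddle avoidance}\label{sec:avoid}

We write $\|\cdot\|_p$ for the norm of $L^p(\mathfrak m;\RR^d)$ and $\la\cdot,\cdot\ra$ for the corresponding pairing. For a square-integrable map $X:\Omega\to M$ with distribution $\mu$, we set $F(X)=F(\mu)$ and $G(X)=G(\mu,X(\cdot))$, and likewise for $a$ and $b$. The Hessian is the operator
\begin{equation}\label{H}
(\mc H_Xf)(\omega)=A(\mu,X(\omega))f(\omega)+\int_\Omega B(\mu,X(\omega),X(\omega'))f(\omega')\,d\mathfrak m(\omega'),
\end{equation}
so that $Q_\mu(v)=\la v\circ X,\mc H_X(v\circ X)\ra$. All coefficients are assumed to be measurable. We use one constant $L\geq1$ for all the bounds.

\begin{assu}\label{asF}
The energy $F$ is bounded below. The matrix $A$ is symmetric with operator norm at most $L$, and $B(\mu,x,y)=B(\mu,y,x)^T$ has Frobenius norm at most $L$. For all square-integrable $X,Y:\Omega\to M$ we have $G(X)\in L^2$ and
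\begin{align}
&F(Y)\leq F(X)+\la G(X),Y-X\ra+L\|Y-X\|_2^2,\label{taylor1}\\
&\|G(Y)-G(X)-\mc H_X(Y-X)\|_1\leq L\|Y-X\|_2^2.\label{taylor2}
\end{align}
\end{assu}

These inequalities hold whenever $A$ and $B$ are bounded and Lipschitz, see the Appendix. Notice the $L^1$ norm in \eqref{taylor2}. With the $L^2$ norm in its place, the inequality fails even for $F(\mu)=\int\cos x\,d\mu$ on the line.

\begin{assu}\label{asN}
For all $\mu,\nu\in\mc P_2(M)$ and $x,y\in M$:
\begin{itemize}
\item[1.] $L^{-1}\leq a\leq L$ and $|a(\mu,x)-a(\nu,y)|\leq L(|x-y|+W_2(\mu,\nu))$.
\item[2.] $\BE[b(\mu,x;\zeta)]=0$, $\BE|b(\mu,x;\zeta)|^2\leq1$, $\BE|b(\mu,x;\zeta)|^4\leq L$, and
\[
\BE|b(\mu,x;\zeta)-b(\nu,y;\zeta)|^2\leq L^2\big(|x-y|^2+W_2(\mu,\nu)^2\big).
\]
\item[3.] If $M$ is compact, then $G$ and $b$ are tangent to $M$, $|G|\leq L$, and the map $R:TM\to M$ satisfies $|R(x,w)-x-w|\leq L\min(|w|,|w|^2)$.
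\end{itemize}
\end{assu}

For compact $M$, one computes $G,A,B$ in the ambient space after extending $F$ to be constant along the normals near $M$. Then $G$ is tangent and $Q_\mu$ is the second variation along geodesics. The fields in \eqref{kappa} satisfy $|v|\leq1$, and hence $\kappa\leq2L$.

Throughout this section both assumptions are in force, $\eta\leq1$, and $c,C$ denote positive constants depending only on $L$. We abbreviate
\[
G_n=G(X_n),\quad \Gamma_n=\BE\|G_n\|_2^2+\sigma_n^2,\quad S=F(\mu_0)-\inf F+\eta\sum_{n\geq0}\sigma_n^2,
\]
and we let $\BE_n$ be the expectation conditional on $\zeta_0,\dots,\zeta_{n-1}$.

\subsection{Energy and displacement estimates}

\begin{lemma}\label{lemE}
There is $\eta_0\in(0,1]$, depending only on $L$, such that for $\eta\leq\eta_0$
\begin{equation}\label{descent}
\BE_nF(X_{n+1})\leq F(X_n)-\frac{\eta}{2L}\|G_n\|_2^2+C\eta\sigma_n^2 .
\end{equation}
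Moreover, for all $n,j\geq0$,
\begin{equation}\label{displ}
\eta\sum_{l\geq0}\Gamma_l\leq CS,\qquad
\BE\|X_{n+j}-X_n\|_2^2\leq C(1+\eta j)\,\eta\sum_{l=0}^{j-1}\Gamma_{n+l}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\rho_n=X_{n+1}-X_n-\Delta_n$, which vanishes if $M=\RR^d$. In the compact case we have $|G_n\cdot\rho_n|\leq L^2|\Delta_n|^2$ and $|\rho_n|\leq L|\Delta_n|$. In both cases \eqref{taylor1} gives
\[
F(X_{n+1})\leq F(X_n)+\la G_n,\Delta_n\ra+C\|\Delta_n\|_2^2 .
\]
Since the noise is centered,
\[
\BE_n\la G_n,\Delta_n\ra\leq-\frac\eta L\|G_n\|_2^2,\qquad
\BE_n\|\Delta_n\|_2^2\leq\eta^2L^2\|G_n\|_2^2+\eta\sigma_n^2 .
\]
This proves \eqref{descent} for small $\eta$. Summing over $n$ yields the first bound in \eqref{displ}.

In the compact case we also use $|\rho_n|\leq L|\Delta_n|^2$, together with $|G_n|\leq L$ and the fourth moment of $b$, to obtain
\begin{equation}\label{rho}
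\BE\|\rho_n\|_1\leq C\eta\Gamma_n,\qquad \BE\|\rho_n\|_2^2\leq C\eta^2\Gamma_n .
\end{equation}
The difference $X_{n+j}-X_n$ is a sum of drift terms, terms $\rho_{n+l}$, and martingale increments. By the Cauchy--Schwarz inequality, the first two sums have mean square at most $Cj\eta^2\sum_{l<j}\Gamma_{n+l}$. By orthogonality, the third has mean square at most $\eta\sum_{l<j}\sigma_{n+l}^2$. This proves the second bound.
\end{proof}

\subsection{Bounded functions of the Hessian}

The next lemma supplies the bounded test functions. Its proof uses the divided-difference formula from the perturbation theory of operator functions \cite{BS}.

\begin{lemma}\label{lemcalc}
Let $\mc A=\mc A_0+\mc A_1$ act on $L^2(\mathfrak m;\RR^d)$. Assume that $\mc A_0$ is the multiplication by symmetric matrices $\mc A_0(\omega)$ of operator norm at most $K$, and that $\mc A_1$ is a self-adjoint integral operator whose kernel has Frobenius norm at most $K$. Then, for every Lipschitz function $g:\RR\to\RR$ with $g(0)=0$,
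\begin{equation}\label{calc}
\|g(\mc A)u\|_\infty\leq2K\operatorname{Lip}(g)\|u\|_\infty .
\end{equation}
\end{lemma}

\begin{proof}
The spectrum of $\mc A$ lies in $I=[-2K,2K]$. Suppose first that $g$ is a polynomial with $g(0)=0$ and $|g'|\leq\Lambda$ on $I$. Its divided difference $g^{[1]}(t,s)=(g(t)-g(s))/(t-s)$ is a polynomial bounded by $\Lambda$ on $I^2$.

Fix $\omega$, and let $p_1,\dots,p_d$ be an orthonormal basis of eigenvectors of $\mc A_0(\omega)$, with eigenvalues $s_1,\dots,s_d$. The identity
\[
\mc A^k-\mc A_0^k=\sum_{j=0}^{k-1}\mc A_0^j\,\mc A_1\,\mc A^{k-1-j}
\]
shows that, for almost every $\omega$,
\[
p_i\cdot\big(g(\mc A)u-g(\mc A_0)u\big)(\omega)=\int_\Omega p_i\cdot\mc A_1(\omega,\omega')f_i(\omega')\,d\mathfrak m(\omega'),
\]
where $f_i=g^{[1]}(\mc A,s_i)u$. The spectral theorem gives $\|f_i\|_2\leq\Lambda\|u\|_2$. Applying the Cauchy--Schwarz inequality and summing over $i$, we find
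\[
\big|(g(\mc A)u-g(\mc A_0)u)(\omega)\big|^2\leq\Lambda^2\|u\|_2^2\int_\Omega\sum_i|\mc A_1(\omega,\omega')^Tp_i|^2\,d\mathfrak m(\omega')\leq K^2\Lambda^2\|u\|_2^2 .
\]
Since $g(\mc A_0(\omega))$ has norm at most $K\Lambda$, we obtain \eqref{calc} with $\Lambda$ in place of $\operatorname{Lip}(g)$.

A general $g$ is the uniform limit on $I$ of polynomials $g_k$ with $g_k(0)=0$ and $\sup_I|g_k'|\leq\operatorname{Lip}(g)+o(1)$. Then $g_k(\mc A)u\to g(\mc A)u$ in $L^2$, and the bound passes to the limit.
\end{proof}

\subsection{Negative curvature forces dissipation}

From now on we assume that $\eta\leq\eta_0$ and that $(\sigma_n)$ is nonincreasing, and we set $J=\lceil1/\eta\rceil$. We call the noise Gaussian if $b(\mu,\cdot\,;\zeta)$ is a Gaussian field for every $\mu$.

\begin{lemma}\label{lemkey}
Let $\kappa(\mu_0)>\delta>0$ and $S<\infty$. Assume that the noise is Gaussian or that $\eta\leq\delta^4$. Put $\theta=\delta/(2L)$ and $r=(1+\eta\theta)^{-1}$. Then
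\begin{equation}\label{key}
c\,\delta\,\sigma_J\leq\sigma_0^2+\eta\sum_{j\geq0}r^j\big(\BE\|X_j-X_0\|_2^2+\Gamma_j\big).
\end{equation}
\end{lemma}

\begin{proof}
We write $\mc H=\mc H_{X_0}$, $a_j=a(X_j)$ and $D_j=X_j-X_0$, and we proceed in four steps.

$\bullet$ \textit{Step 1: the test functions.} Choose a field in \eqref{kappa} with $Q_{\mu_0}<-\delta$, and let $v$ be its composition with $X_0$. Set
\[
\mc A=a_0^{1/2}\mc Ha_0^{1/2},\qquad u=a_0^{-1/2}v .
\]
Then $\mc A$ satisfies the hypotheses of Lemma~\ref{lemcalc} with $K=L^2$. Moreover, $\|u\|_\infty^2\leq L$ and $\la u,\mc Au\ra<-\delta$. For $j\geq0$ define
\[
g_j(t)=\begin{cases}(1-\eta t)^{-j}(-t-\theta),&t\leq-\theta,\\0,&t>-\theta,\end{cases}
\qquad e_j=a_0^{-1/2}g_j(\mc A)u .
\]
For $t<-\theta$, put $x=\eta r(-t-\theta)$. A direct computation gives
\[
-g_j'(t)=r^j\big[(1+x)^{-j}-jx(1+x)^{-j-1}\big].
\]
Both terms in the bracket belong to $[0,1]$, so that $\operatorname{Lip}(g_j)\leq r^j$. Lemma~\ref{lemcalc} and the identity $(1-\eta t)g_{j+1}(t)=g_j(t)$ yield
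\begin{equation}\label{e1}
\|e_j\|_\infty\leq2L^3r^j,\qquad (I-\eta\mc Ha_0)e_{j+1}=e_j .
\end{equation}
Since $g_0(t)\geq-t-\theta$, we have $\la u,g_0(\mc A)u\ra\geq\delta-\theta L=\delta/2$. On the spectrum of $\mc A$ we also have $g_j\geq(1+2L^2\eta)^{-j}g_0$. As $\eta J\leq2$, it follows that
\begin{equation}\label{e2}
\la v,e_j\ra=\la u,g_j(\mc A)u\ra\geq c\,\delta\qquad\text{for }0\leq j\leq J .
\end{equation}

$\bullet$ \textit{Step 2: an identity.} We rewrite the scheme as
\[
D_{j+1}=(I-\eta a_0\mc H)D_j-\eta a_0G_0+\sigma_j\sqrt\eta\,b(X_0;\zeta_j)+U_j+V_j,
\]
where
\begin{align*}
U_j&=-\eta(a_j-a_0)G_j-\eta a_0(G_j-G_0-\mc HD_j)+\rho_j,\\
V_j&=\sigma_j\sqrt\eta\,\big(b(X_j;\zeta_j)-b(X_0;\zeta_j)\big).
\end{align*}
Pair this equation with $e_{j+1}$, use \eqref{e1}, and sum over $j<k$, where $k\geq J$. With $Y_j=\la b(X_0;\zeta_j),e_{j+1}\ra$ we obtain
\begin{equation}\label{identity}
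\sqrt\eta\sum_{j<k}\sigma_jY_j-z_k=\la D_k,e_k\ra-\sum_{j<k}\la U_j+V_j,e_{j+1}\ra ,
\end{equation}
where $z_k=\eta\sum_{j<k}\la a_0G_0,e_{j+1}\ra$ is deterministic.

$\bullet$ \textit{Step 3: the left-hand side of \eqref{identity} is large.} The variables $Y_j$ are independent and centered. The definition of $v$ and the Cauchy--Schwarz inequality give $\BE Y_j^2\geq\la v,e_{j+1}\ra^2$. By \eqref{e1}, we have $\BE Y_j^4\leq C$.

Let $(Y_j')$ be an independent copy of $(Y_j)$. The function
\[
(\alpha_j)_{j<k}\longmapsto\BE\Big|\sum_{j<k}\alpha_j(Y_j-Y_j')\Big|
\]
is convex and even in each variable, hence nondecreasing in each $|\alpha_j|$. Therefore
\[
\BE\Big|\sqrt\eta\sum_{j<k}\sigma_jY_j-z_k\Big|\geq\frac12\BE\Big|\sqrt\eta\sum_{j<k}\sigma_j(Y_j-Y_j')\Big|\geq\frac{\sigma_J}2\,\BE|Z|,
\]
where $Z=\sqrt\eta\sum_{j<J}(Y_j-Y_j')$. By \eqref{e2} we have $\BE Z^2\geq c\delta^2$. In the Gaussian case $\BE Z^4=3(\BE Z^2)^2$. In the other case,
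\[
\BE Z^4\leq3(\BE Z^2)^2+C\eta^2J\leq3(\BE Z^2)^2+C\delta^4\leq C(\BE Z^2)^2 .
\]
H\"older's inequality gives $\BE|Z|\geq(\BE Z^2)^{3/2}(\BE Z^4)^{-1/2}\geq c\delta$. Thus the left-hand side of \eqref{identity} has expected absolute value at least $c\delta\sigma_J$.

$\bullet$ \textit{Step 4: the right-hand side of \eqref{identity} is small.} Since $W_2(\mu_j,\mu_0)\leq\|D_j\|_2$, we have $\|a_j-a_0\|_2\leq2L\|D_j\|_2$. Together with \eqref{taylor2} and \eqref{rho}, this implies
\[
\BE\|U_j\|_1\leq C\eta\big(\BE\|D_j\|_2^2+\Gamma_j\big).
\]
The supremum bound in \eqref{e1} now gives
\[
\BE\Big|\sum_{j<k}\la U_j,e_{j+1}\ra\Big|\leq C\eta\sum_{j\geq0}r^j\big(\BE\|D_j\|_2^2+\Gamma_j\big).
\]
The terms $\la V_j,e_{j+1}\ra$ are martingale increments. By the Lipschitz condition on $b$,
\begin{align*}
\BE\Big|\sum_{j<k}\la V_j,e_{j+1}\ra\Big|&\leq C\sigma_0\Big(\eta\sum_{j\geq0}r^{2j}\,\BE\|D_j\|_2^2\Big)^{1/2}\\
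&\leq C\sigma_0^2+C\eta\sum_{j\geq0}r^j\,\BE\|D_j\|_2^2 .
\end{align*}
Finally, \eqref{displ} and \eqref{e1} show that $\BE|\la D_k,e_k\ra|\leq Cr^k((1+\eta k)S)^{1/2}$, which tends to zero. Letting $k\to\infty$ proves \eqref{key}.
\end{proof}

We can now state the main estimate.

\begin{theorem}\label{thmmain}
Let Assumptions \ref{asF} and \ref{asN} hold, let $\eta\leq\eta_0$, and let $(\sigma_n)\subset[0,1]$ be nonincreasing. Let $\delta>0$, and assume that the noise is Gaussian or that $\eta\leq\delta^4$. Then, for every $\mu_0\in\mc P_2(M)$,
\begin{equation}\label{main}
\eta\sum_{n\geq0}\BE\|G_n\|_2^2\leq CS,\qquad
\eta\sum_{n\geq0}\sigma_{n+J}\,\BP\big(\kappa(\mu_n)>\delta\big)\leq C\delta^{-4}S ,
\end{equation}
where $C$ depends only on $L$.
\end{theorem}

\begin{proof}
The first bound is contained in Lemma~\ref{lemE}. For the second, we may assume that $S<\infty$ and $\delta<2L$, so that $\theta<1$. Conditionally on $\zeta_0,\dots,\zeta_{n-1}$, the sequence $(X_{n+j})_{j\geq0}$ follows \eqref{scheme} from $X_n$ with amplitudes $(\sigma_{n+j})_{j\geq0}$. We apply Lemma~\ref{lemkey} on the event $\{\kappa(\mu_n)>\delta\}$ and take expectations:
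\[
c\,\delta\,\sigma_{n+J}\,\BP(\kappa(\mu_n)>\delta)\leq\sigma_n^2+\eta\sum_{j\geq0}r^j\big(\BE\|X_{n+j}-X_n\|_2^2+\Gamma_{n+j}\big).
\]
Multiply by $\eta$ and sum over $n$. By \eqref{displ},
\[
\eta\sum_{n\geq0}\big(\BE\|X_{n+j}-X_n\|_2^2+\Gamma_{n+j}\big)\leq C(1+\eta j)^2S .
\]
Since $r^j\leq e^{-\eta\theta j/2}$, we have $\eta\sum_jr^j(1+\eta j)^2\leq C\theta^{-3}$. Dividing by $\delta$ gives the claim.
\end{proof}

\begin{corollary}\label{cor}
In the setting of Theorem~\ref{thmmain}, let $\sigma_n=\sigma>0$ be constant. Let $T=\eta N\geq1$, let $\hat n$ be uniform on $\{0,\dots,N-1\}$ and independent of the noise, and put $F_0=F(\mu_0)-\inf F$. Then
\begin{equation}\label{rate}
\BE\|G_{\hat n}\|_2^2\leq C\Big(\frac{F_0}T+\sigma^2\Big),\qquad
\BP\big(\kappa(\mu_{\hat n})>\delta\big)\leq C\delta^{-4}\Big(\frac{F_0}{\sigma T}+\sigma\Big).
\end{equation}
In particular, let the noise be Gaussian and $\varepsilon,\delta,\alpha\in(0,1)$. There are $c',C'>0$, depending only on $L$, such that the choice
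\[
\eta=\eta_0,\qquad\sigma=c'\min(\varepsilon\sqrt\alpha,\ \alpha\delta^4),\qquad
N\geq C'(1+F_0)\Big(\frac1{\alpha\varepsilon^2}+\frac1{\alpha^2\delta^8}\Big)
\]
gives $\|G_{\hat n}\|_2\leq\varepsilon$ and $\kappa(\mu_{\hat n})\leq\delta$ with probability at least $1-\alpha$.
\end{corollary}

\begin{proof}
Replace $\sigma_n$ by zero for $n\geq N+J$. This does not affect the first $N$ iterates, and it gives $S\leq F_0+3T\sigma^2$. Then \eqref{main} implies \eqref{rate}. The last assertion follows from Markov's inequality and from
\[
2\alpha^{-3/2}\varepsilon^{-1}\delta^{-4}\leq\alpha^{-1}\varepsilon^{-2}+\alpha^{-2}\delta^{-8}.\qedhere
\]
\end{proof}

\begin{remark}
For stochastic gradient descent we have $\sigma=\sqrt\eta$. The restriction $\eta\leq\delta^4$ can then be dropped, because the second bound in \eqref{rate} is trivial when $\eta>\delta^4$. Thus, for any gradient noise satisfying Assumption~\ref{asN}, no artificial perturbation is needed, and the bound does not depend on the width of a mean-field model. In this case $\kappa$ measures the negative curvature seen by the gradient noise, in the spirit of Ref.~\cite{DKLH}.
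\end{remark}

\begin{remark}
In Ref.~\cite{YKS}, curvature is measured by the lowest eigenvalue $-\lambda$ of the integral operator with kernel $B$ on $L^2(\mu)$. Suppose that the fields $B(\mu,\cdot,y)w$ have norm at most $K|w|$ in the reproducing kernel space of the noise. If $\lambda>0$, a normalized eigenfunction satisfies $f=-\lambda^{-1}\int B(\mu,\cdot,y)f(y)\,d\mu(y)$, so its norm in that space is at most $K/\lambda$. Hence
\[
\kappa(\mu)\geq K^{-2}\lambda^2\big(\lambda-\|A\|_{L^\infty(\mu)}\big).
\]
When $\|A\|_{L^\infty(\mu)}$ is bounded by a multiple of the gradient norm, as assumed there, Corollary~\ref{cor} therefore gives a polynomial guarantee for that notion too.
\end{remark}

\subsection{Almost sure avoidance with vanishing noise}

The following result is a counterpart, on the space of measures, of the nonconvergence theorems of Refs.~\cite{Pem,BD}.

\begin{theorem}\label{thmas}
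Let Assumptions \ref{asF} and \ref{asN} hold with Gaussian noise, and let $\eta\leq\eta_0$. Assume that $(\sigma_n)\subset[0,1]$ is nonincreasing, with
\begin{equation}\label{RM}
\sum_n\sigma_n=\infty,\qquad\sum_n\sigma_n^2<\infty .
\end{equation}
Then, for every $\mu_0\in\mc P_2(M)$, almost surely $F(\mu_n)$ converges, $\|G_n\|_2\to0$, and $\liminf_n\kappa(\mu_n)=0$. In particular, the following hold almost surely.
\begin{itemize}
\item[1.] If $A$ and $B$ are continuous, then $\mu_n$ does not converge in $W_2$ to a measure with $\kappa>0$, nor to a compact set of such measures.
\item[2.] If $F(\nu_k)\to\inf F$ along every sequence for which $\|G(\nu_k,\cdot)\|_{L^2(\nu_k)}+\kappa(\nu_k)\to0$, then $F(\mu_n)\to\inf F$.
\end{itemize}
\end{theorem}

\begin{proof}
By \eqref{descent}, the process $F(\mu_n)+C\eta\sum_{l\geq n}\sigma_l^2$ is a supermartingale bounded below, so $F(\mu_n)$ converges. By \eqref{main}, almost surely
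\[
\sum_n\|G_n\|_2^2<\infty,\qquad\sum_n\sigma_{n+J}\mathbf 1_{\{\kappa(\mu_n)>\delta\}}<\infty\quad\text{for all rational }\delta>0 .
\]
Since $\sum_n\sigma_n=\infty$, we have $\kappa(\mu_n)\leq\delta$ infinitely often. This proves the first assertions, and item 2 follows along a subsequence.

If $A$ and $B$ are continuous, then $\kappa$ is a supremum of continuous functions of $\mu$, hence lower semicontinuous. It is therefore bounded away from zero near any compact set on which it is positive. This proves item 1.
\end{proof}

\section{A lower bound on the escape time}\label{sec:lower}

For a finite-dimensional objective with Lipschitz Hessian, noise of amplitude $\sigma$ produces a fixed decrease of the energy near a strict saddle within $O(\log(1/\sigma))$ steps \cite{Jin}. On the space of measures no such bound holds uniformly. A light particle can sense the unstable coordinate of a heavy one, amplify it, and push it back, at an energy cost proportional to its own mass. The construction below uses the act-and-wait principle of delayed feedback control \cite{Ins}.

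\begin{theorem}\label{thmlower}
There is an absolute constant $L$ with the following property. Let $\varepsilon\in(0,1)$ and $\eta\in(0,1/2]$. There are $\delta,K>0$ such that, for every sufficiently small $\sigma$, one can find an energy on $\mc P_2(\RR^2)$ and a measure $\mu_0$ with two atoms for which:
\begin{itemize}
\item[1.] Assumption~\ref{asF} holds with constant $L$, and $\sup F-\inf F\leq K$.
\item[2.] For $a=1$, $\sigma_n=\sigma$ and any Gaussian noise satisfying Assumption~\ref{asN}, with probability at least $1-33\sigma$,
\[
\|G_n\|_2\leq\sigma^{\varepsilon/8}\quad\text{and}\quad Q_{\mu_n}(\mathbf e)\leq-\delta\qquad\text{for all }n\leq\sigma^{-1+\varepsilon},
\]
where $\mathbf e$ is the constant field $(0,1)$.
\end{itemize}
\end{theorem}

\begin{remark}
For the isotropic noise $b=\zeta/\sqrt2$, with $\zeta$ standard normal in $\RR^2$, the field $\mathbf e/\sqrt2$ is admissible in \eqref{kappa}. Hence $\kappa(\mu_n)\geq\delta/2$ during all these steps. It follows that the denominator $\sigma T$ in \eqref{rate} cannot be replaced by $\sigma^\gamma T$ for any $\gamma<1$.
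\end{remark}

\begin{proof}
In this proof the constants may depend on $\varepsilon$ and $\eta$, unless they are called absolute. Set
\[
q=1+\eta,\qquad\gamma=\varepsilon/20,\qquad p=q^\gamma=1+\eta\lambda,
\]
which defines $\lambda\in(0,1)$. Let $\ell$ be the largest integer with $q^\ell p^{8\ell}\leq\sigma^{-1+\varepsilon/4}$. For small $\sigma$ there is a unique $m\in(0,1/2)$ such that
\begin{equation}\label{tune}
m(1-m)\eta^2q^\ell=p^{\ell+2}.
\end{equation}
Since $(1-\varepsilon/4)(1-\gamma)/(1+8\gamma)\geq1-7\varepsilon/10$, we have
\begin{equation}\label{mass}
mq^\ell\leq Cp^\ell,\qquad m\leq C\sigma^{1-7\varepsilon/10}.
\end{equation}

$\bullet$ \textit{Step 1: the energy.} Define sequences $(c_n)$ and $(k_n)$ of period $4\ell+2$ by
\[
(c_n,k_n)=\begin{cases}(1,0),&n=0,\\(0,1),&1\leq n\leq\ell,\\(-1,0),&n=\ell+1,\\(0,-1),&\ell+2\leq n\leq4\ell+1.\end{cases}
\]
Fix smooth functions $\chi,\tau,h$ on $\RR$ with bounded derivatives of all positive orders, such that
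\begin{itemize}
\item $\chi=1$ on $[-1/4,1/4]$, and $\chi$ is supported in $(-1/2,1/2)$;
\item $\tau$ is bounded, and $\tau(t)=t$ on $[-1,1]$;
\item $h(t)=0$ for $t\leq1$, and $h(t)=2-t$ for $t\geq3$.
\end{itemize}
Let $s_0=\lceil4/\eta\rceil$, and put
\[
\bar c(s)=\sum_{n\geq0}c_n\chi(s-s_0-n),\qquad\bar k(s)=\sum_{n\geq0}k_n\chi(s-s_0-n).
\]
With coordinates $(s,y)$ on $\RR^2$, define
\begin{align*}
F(\mu)={}&\eta^{-2}\tau\Big(\int h(\eta s)\,d\mu\Big)-\frac12\int\big(\lambda\chi(s)+\bar k(s)\big)\tau(y)^2\,d\mu\\
&-\Big(\int\chi(s)\tau(y)\,d\mu\Big)\Big(\int\bar c(s)\tau(y)\,d\mu\Big).
\end{align*}
This energy is bounded by $C\eta^{-2}$. Its first term contributes $\tau'(\cdot)h''(\eta s)$ to one entry of $A$, and $\tau''(\cdot)h'(\eta s)h'(\eta s')$ to one entry of $B$. Hence $A$ and $B$ are bounded and Lipschitz with absolute constants, and Lemma~\ref{lemapp} gives item 1. We take
\[
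\mu_0=(1-m)\delta_{(0,0)}+m\,\delta_{(s_0,0)}.
\]

$\bullet$ \textit{Step 2: the equations of motion.} Denote the positions of the heavy and the light atom by $(s_n',z_n)$ and $(s_0+n+s_n'',y_n)$. Let $n\leq\sigma^{-1+\varepsilon}$, and suppose that
\begin{equation}\label{box}
|s_n'|,|s_n''|\leq1/4,\qquad|z_n|,|y_n|<1 .
\end{equation}
By \eqref{mass}, we have $|\int h(\eta s)\,d\mu_n|\leq m(3+\eta n)<1$ for small $\sigma$. The derivatives of $\chi,\bar c,\bar k$ vanish at both atoms. Thus the gradient step moves the light atom horizontally by exactly one, and it does not move the heavy atom horizontally. The variables $s_n'$ and $s_n''$ change only through the noise. The vertical coordinates satisfy the linear equation
\begin{equation}\label{linear}
\begin{pmatrix}z_{n+1}\\y_{n+1}\end{pmatrix}=T_n\begin{pmatrix}z_n\\y_n\end{pmatrix}+w_n,\qquad
T_n=\begin{pmatrix}p&\eta mc_n\\\eta(1-m)c_n&1+\eta k_n\end{pmatrix},
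\end{equation}
where $w_n$ consists of the two vertical noise increments.

$\bullet$ \textit{Step 3: stability of \eqref{linear}.} Start the homogeneous equation from $(z,y)$ at time zero. At time $\ell+1$ the state is
\[
\big(p^\ell(pz+\eta my),\ q^\ell(\eta(1-m)z+y)\big).
\]
At time $\ell+2$ its first coordinate is
\[
\big(p^{\ell+2}-\eta^2m(1-m)q^\ell\big)z+\eta m\big(p^{\ell+1}-q^\ell\big)y .
\]
The coefficient of $z$ vanishes by \eqref{tune}, and the coefficient of $y$ is $O(p^\ell)$ by \eqref{mass}. The second coordinate is $O(q^\ell)(|z|+|y|)$. The remaining $3\ell$ steps multiply the two coordinates by $p^{3\ell}$ and by $(1-\eta)^{3\ell}\leq q^{-3\ell}$. The product over one period therefore has the form
\[
\Phi=\begin{pmatrix}0&O(p^{4\ell})\\O(q^{-2\ell})&O(q^{-2\ell})\end{pmatrix}.
\]
Since $p^4\leq q$, we obtain $\|\Phi\|\leq Cp^{4\ell}$ and $\|\Phi^2\|\leq Cp^{4\ell}q^{-2\ell}\leq1/2$ for small $\sigma$.

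Now start from a unit vector at any time within a period. The same computation shows that, up to the end of that period, the first coordinate is $O(p^{4\ell})$ and the second is $O(q^\ell)$. At the end of the period the second coordinate is $O(1)$.

Split a general product $T_{n-1}\cdots T_j$ at the ends of the periods. If it contains $i$ complete periods, its norm is at most $Cq^\ell\,\|\Phi^i\|\,p^{4\ell}\leq Cq^\ell p^{8\ell}2^{-i/2}$. Consequently,
\begin{equation}\label{green}
\sum_{j\leq n}\|T_{n-1}\cdots T_j\|\leq C\ell\,q^\ell p^{8\ell}\leq C\sigma^{-1+\varepsilon/4}\log(1/\sigma),
\end{equation}
where the empty product is the identity.

$\bullet$ \textit{Step 4: conclusion.} Conditionally on the past, each scalar noise increment is a centered Gaussian variable of variance at most $\sigma^2$. We consider at most $1/\sigma$ steps. By Doob's inequality, each of the two horizontal noise sums stays in $[-1/4,1/4]$ with probability at least $1-16\sigma$. By a union bound, all the vertical increments are at most $\sigma\log(1/\sigma)$ in absolute value with probability at least $1-\sigma$.

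On the intersection of these events, \eqref{linear} and \eqref{green} show by induction that \eqref{box} holds for all $n\leq\sigma^{-1+\varepsilon}$, and that
\[
|z_n|+|y_n|\leq C\sigma^{\varepsilon/4}\log^2(1/\sigma).
\]
Hence $\|G_n\|_2\leq C(|z_n|+\sqrt m)\leq\sigma^{\varepsilon/8}$ for small $\sigma$. Finally,
\[
Q_{\mu_n}(\mathbf e)=-(1-m)\lambda-mk_n-2m(1-m)c_n\leq-\lambda/2 ,
\]
and we take $\delta=\lambda/2$.
\end{proof}

\section{Clustering of self-attention}\label{sec:att}

Let $M=\SS^{d-1}$, $\beta\geq0$ and $P(x)=I-xx^T$. We consider the dynamics of Refs.~\cite{GLPR,Rig} in discrete time, with a standard normal bias $\zeta_n\in\RR^d$ shared by all the tokens of layer $n$:
\begin{equation}\label{att}
X_{n+1}=\frac{X_n+\Delta_n}{|X_n+\Delta_n|},\qquad
\Delta_n=P(X_n)\left(\eta\,\frac{\int y\,e^{\beta X_n\cdot y}\,d\mu_n(y)}{\int e^{\beta X_n\cdot y}\,d\mu_n(y)}+\sigma_n\sqrt{\frac\eta d}\;\zeta_n\right).
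\end{equation}
The unnormalized model is obtained by omitting the denominator in the first term of $\Delta_n$. We measure clustering by the variance
\[
\mc V(\mu)=1-\Big|\int x\,d\mu\Big|^2=\iint(1-x\cdot y)\,d\mu(x)d\mu(y).
\]
The squared $W_2$ distance from $\mu$ to the set of Dirac masses on the sphere is at most $2\mc V(\mu)$.

\begin{theorem}\label{thmatt}
Let $d\geq3$ and $\beta\geq0$. There are $\eta_0,C>0$, depending only on $d$ and $\beta$, such that the following hold for both models, for every $\eta\leq\eta_0$ and every probability measure $\mu_0$ on $\SS^{d-1}$.
\begin{itemize}
\item[1.] If $(\sigma_n)\subset[0,1]$ is nonincreasing and satisfies \eqref{RM}, then $\mc V(\mu_n)\to0$ almost surely.
\item[2.] If $\sigma_n=\sigma\in(0,1]$ and $T=\eta N\geq1$, then
\begin{equation}\label{attrate}
\BE\,\mc V(\mu_N)\leq C\Big(\frac1{\sigma T}+\sigma\Big)^{1/9}+C\sigma^2T .
\end{equation}
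\end{itemize}
\end{theorem}

\begin{remark}
By \eqref{attrate}, clustering occurs as soon as $\sigma^{-1}\ll T\ll\sigma^{-2}$, uniformly in the number of tokens and in their initial positions. In this range the total variance $\sigma^2T$ of the biases tends to zero. Some perturbation is needed for a statement valid for all $\mu_0$, since even smooth densities can converge to two clusters when $\beta$ is large \cite{CLPR}.
\end{remark}

\begin{proof}
Let $\varphi(t)=\int_0^te^{\beta s}\,ds$, and set
\[
F(\mu)=\frac12\iint\big(\varphi(1)-\varphi(x\cdot y)\big)\,d\mu(x)d\mu(y).
\]
Then $\inf F=0$ and
\begin{equation}\label{FV}
\tfrac12e^{-\beta}\mc V\leq F\leq\tfrac12e^\beta\mc V .
\end{equation}
As for consensus dynamics on hypersurfaces \cite{FHPS}, we compute in the ambient space. We extend the kernel to be $0$-homogeneous in each variable near the sphere, and we cut it off smoothly away from the sphere. Lemma~\ref{lemapp} gives Assumption~\ref{asF}, with
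\[
G(\mu,x)=-P(x)\int y\,e^{\beta x\cdot y}\,d\mu(y).
\]
The dynamics \eqref{att} is the scheme \eqref{scheme} with
\[
a(\mu,x)=\Big(\int e^{\beta x\cdot y}\,d\mu(y)\Big)^{-1},\quad b(x;\zeta)=\frac{P(x)\zeta}{\sqrt d},\quad R(x,w)=\frac{x+w}{|x+w|},
\]
and $a=1$ for the unnormalized model. For $w\perp x$ we have $|R(x,w)-x-w|=\sqrt{1+|w|^2}-1$. Hence Assumption~\ref{asN} holds, with $L$ depending only on $d$ and $\beta$.

To bound $\kappa$ from below we use the averaging computation of Refs.~\cite{MTG,CRMB,CLPR}. Let $\mathbf e_1,\dots,\mathbf e_d$ be the standard basis, and put $v_i(x)=P(x)\mathbf e_i$. Move $x$ and $y$ along the geodesics with velocities $v_i(x)$ and $v_i(y)$. The first two derivatives of $t=x\cdot y$ are
\[
t_i'=(1-t)\,\mathbf e_i\cdot(x+y),\qquad t_i''=2v_i(x)\cdot v_i(y)-t\big(|v_i(x)|^2+|v_i(y)|^2\big).
\]
Since $\operatorname{tr}(P(x)P(y))=d-2+t^2$, we get
\[
\sum_i(t_i')^2=2(1-t)^2(1+t),\qquad\sum_it_i''=2(1-t)(d-2-t).
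\]
For $d\geq3$ we have $d-2-t\geq1-t$, and Jensen's inequality gives
\begin{align*}
-\sum_iQ_\mu(v_i)&=\iint e^{\beta t}\big[\beta(1-t)^2(1+t)+(1-t)(d-2-t)\big]\,d\mu\,d\mu\\
&\geq e^{-\beta}\mc V(\mu)^2 .
\end{align*}
The fields $v_i/\sqrt d$ are admissible in \eqref{kappa}, with $c(\zeta)=\zeta\cdot\mathbf e_i$. Therefore
\begin{equation}\label{kV}
\kappa(\mu)\geq d^{-2}e^{-\beta}\,\mc V(\mu)^2\qquad\text{for every }\mu .
\end{equation}

Item 1 follows from \eqref{FV}, \eqref{kV} and item 2 of Theorem~\ref{thmas}. For item 2, put $\xi=(\sigma T)^{-1}+\sigma$. By \eqref{kV} and Corollary~\ref{cor}, for every $\varepsilon>0$,
\[
\BE\,\mc V(\mu_{\hat n})\leq\varepsilon+\BP(\mc V(\mu_{\hat n})>\varepsilon)\leq\varepsilon+C\varepsilon^{-8}\xi .
\]
We choose $\varepsilon=\xi^{1/9}$. By \eqref{descent} we have $\BE F(\mu_N)\leq\BE F(\mu_{\hat n})+C\sigma^2T$, and \eqref{FV} gives \eqref{attrate}.
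\end{proof}

\section{Conclusions}

A random field with fixed covariance is enough for gradient descent on probability measures to escape from saddles in polynomial time. The bounds hold for every initial measure and do not depend on the number of particles. The escape time is at most of order $1/\sigma$, and this exponent is optimal over the class of energies considered. For self-attention on spheres of dimension at least two, the result gives clustering at every temperature under square-summable random biases.

Two questions are left open. We have not determined the optimal power of $\delta$ in \eqref{rate}. Our results also concern perturbed dynamics only, and they do not decide whether the unperturbed attention flow clusters from a generic initial density when $\beta$ is large.

\section{Appendix}

\begin{lemma}\label{lemapp}
Let $F$ be defined on $\mc P_2(\RR^d)$. Suppose that, along every segment $X^t=X+tD$ in $L^2$, the functions $F(X^t)$ and $G(X^t)(\omega)$ are differentiable in $t$, with derivatives $\la G(X^t),D\ra$ and $(\mc H_{X^t}D)(\omega)$. Suppose also that $A$ and $B$ are bounded by $K$, and $K$-Lipschitz with respect to the space variables and to $W_2$. Then \eqref{taylor1} and \eqref{taylor2} hold with $L=3K$.
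\end{lemma}

\begin{proof}
The operator norm of $\mc H_{X^t}$ on $L^2$ is at most $2K$, which gives \eqref{taylor1}. The distributions of $X^t$ and $X$ are at $W_2$ distance at most $t\|D\|_2$. Hence
\begin{align*}
\big|\big((\mc H_{X^t}-\mc H_X)D\big)(\omega)\big|\leq{}&Kt\big(|D(\omega)|+\|D\|_2\big)|D(\omega)|\\
&+Kt\int_\Omega\big(|D(\omega)|+|D(\omega')|+\|D\|_2\big)|D(\omega')|\,d\mathfrak m(\omega').
\end{align*}
The integral of the right-hand side over $\omega$ is at most $5Kt\|D\|_2^2$. Integrating over $t\in[0,1]$ gives \eqref{taylor2}.
\end{proof}

By the chain rule, the lemma applies to interaction energies $\iint W(x,y)\,d\mu\,d\mu$ whose kernel has bounded derivatives of orders two and three. It also applies to energies $\Psi(\int\psi\,d\mu)$ when $\psi$ and $\Psi$ have bounded derivatives of orders one to three, where the bounds on $\Psi$ are needed only on the convex hull of the range of $\psi$.

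\end{document}
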